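\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{Partial Transpose Moments, Principal Minors and Genuine Multipartite Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial transpose moments (PT-moments) have been related to principal minors and used to reveal negative
partial transposes of noisy $GHZ$ and $W$ states [Ali M., arXiv:2305.08376]. That work left open whether they
can detect genuine multipartite entanglement. We show that they can, for any number of parties and any local
dimensions, and that they bound the genuine multipartite negativity. For the $N$-qubit $GHZ$ state with white
noise, five PT-moments per bipartition detect the whole genuinely entangled range, and four do not. If the
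moments of the state itself are included, order four detects the whole range for $W$ states with $N\geq 4$,
and it detects connected graph states of bounded degree at exponentially small visibility. For the
three-qubit $W$ state, we prove that no order detects the whole range.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Entanglement is a basic resource of quantum information processing, and methods to verify it are needed in
theory and in the laboratory \cite{HorodeckiRMP,GuehneToth}. For two parties, the standard test is that a
separable state has a positive partial transpose (PPT) \cite{Peres}. The converse holds for $2\otimes2$ and
$2\otimes3$ systems \cite{Horodecki96}. For more parties, a state is called biseparable if it is a mixture of
states that are separable across bipartitions, and genuinely entangled otherwise. A biseparable state can have
a negative partial transpose (NPT) across every bipartition. The method of PPT mixtures \cite{Jungnitsch}
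handles this difficulty, but it requires the density matrix or a witness adapted to the local bases.

PT-moments do not depend on local bases. They can be measured with a few copies of the state or with locally
randomized measurements \cite{Gray,Elben,Zhou}. Their bipartite theory is well developed. It includes optimal
PPT tests \cite{Yu,Neven} and bounds on the negativity \cite{Tarabunga,Miller,Jiang,Chakrabarty}. In particular,
five moments reproduce the PPT criterion for stabilizer states with white noise \cite{Miller}. These results
concern one bipartition at a time.

Ali \cite{Ali} expressed the PT-moments of two-qubit X-states through principal minors and applied moment
tests to three-qubit $GHZ$ and $W$ states with white noise. The tests revealed only the NPT property.
Detecting genuine entanglement from PT-moments, or from functions of principal minors, was posed there as an
open question. The closest later work that we know is by Mukherjee {\it et al.} \cite{Mukherjee}. They use the
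moments of a \emph{sum} of partial transposes, following the maps of Ref.~\cite{Clivaz}. Those moments depend
on the local bases and are not functions of the PT-moments. Their transposition map detects the three-qubit
$GHZ$ state only at visibility $v>0.733$. PT-moments of marginals have been used for states known to lie in
the symmetric subspace \cite{Zhang}. There are also criteria based on moments of random correlations
\cite{Ketterer,Knips,Imai,Wojcik}. For the same $GHZ$ state, the inequalities of Refs.~\cite{Imai} and
\cite{Wojcik} are violated for $v>\sqrt{3/7}$ and $v>1/\sqrt2$, respectively. The true threshold is $v=3/7$
\cite{Seevinck}.

In this work we answer the question of Ref.~\cite{Ali}. We derive criteria for genuine entanglement that use
only PT-moments and need no assumption on the state. They reach the true $GHZ$ threshold for every number of
qubits, with the smallest possible order of moments. For every $W$ state we then decide whether moments can
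reach the true threshold. Finally, we give a fourth-order criterion whose noise tolerance for graph states
tends to one exponentially fast.

Section \ref{Sec:PTM} fixes the notation and recalls known facts. Section \ref{Sec:PM} contains the general
criteria. We treat $GHZ$ and $W$ states in section \ref{Sec:GW} and graph states in section \ref{Sec:graph}.
Section \ref{Sec:conc} summarizes the results and their limits.

\section{Partial transpose moments for multipartite quantum systems}\label{Sec:PTM}

Let $\rho$ be a state of $N\geq3$ parties with total dimension $D$. A \emph{cut} is an unordered bipartition
$S|\bar S$ into nonempty sets. Sums and maxima over $S$ run over the $2^{N-1}-1$ cuts. The PT-moments are
\begin{equation}
p_k^S=\Tr\big[(\rho^{T_S})^k\big].
\end{equation}
For every cut, $p_1^S=1$ and $p_2^S=\Tr\rho^2\equiv p_2$. We speak of \emph{extended} PT-moments when
$p_k^\emptyset=\Tr\rho^k$ is included. This needs no further measurement, since all extended moments of order
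$k$ are expectation values of products of the same commuting local cyclic shifts of $k$ copies and their
inverses.

In the spirit of Ref.~\cite{Yu}, we say that the moments of order $m$ \emph{detect} $\rho$ if no biseparable
state has the same moments for all $k\leq m$ and all $S$. The biseparable states form a compact set, so
detection survives sufficiently small errors in the moments.

Every biseparable state is a PPT mixture \cite{Jungnitsch}, which means that
\begin{equation}
\rho=\sum_S\rho_S,\qquad \rho_S\geq0,\qquad \rho_S^{T_S}\geq0 .
\label{Eq:mix}
\end{equation}
The (renormalized) genuine multipartite negativity \cite{Hofmann} is
\begin{equation}
\mathcal N_g(\rho)=\min\sum_S q_S\,\mathcal N_S(\sigma_S),\qquad
\mathcal N_S(\sigma)=\tfrac12\big(\|\sigma^{T_S}\|_1-1\big),
\label{Eq:gmn}
\end{equation}
where the minimum is over convex decompositions $\rho=\sum_Sq_S\sigma_S$ into states, and $\|\cdot\|_k$ is the
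Schatten norm. It vanishes exactly on PPT mixtures.

Let $E_j^S$ be the sum of all $j\times j$ principal minors of $\rho^{T_S}$, with $E_0^S=1$. It is the $j$th
elementary symmetric function of the eigenvalues, so Newton's identities give
\begin{equation}
jE_j^S=\sum_{i=1}^j(-1)^{i-1}E_{j-i}^S\,p_i^S .
\label{Eq:newton}
\end{equation}
This classical relation was applied to partial transposes in Ref.~\cite{Neven}. It is the link between moments
and minors in arbitrary dimension that Ref.~\cite{Ali} anticipated.

Our examples are pure states with white noise,
\begin{equation}
\rho_v(\psi)=v\proj{\psi}+\mu I,\qquad \mu=\frac{1-v}{D},\qquad 0<v\leq1 .
\end{equation}
Their fidelity with $\psi$ is $F=v+\mu$, and their purity is $p_2=vF+\mu$. Let
$\ket\psi=\sum_i\sqrt{s_i}\ket{ii}$, with $s_1\geq s_2\geq\dots$, be the Schmidt decomposition across $S$. The
nonzero eigenvalues of $(\proj\psi)^{T_S}$ are among the numbers $s_i$ and $\pm\sqrt{s_is_j}$, $i<j$. The
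largest one is $s_1$, and
\begin{equation}
p_3^S(\psi)=\sum_is_i^3,\qquad p_4^S(\psi)=\Big(\sum_is_i^2\Big)^2 .
\label{Eq:pure}
\end{equation}

\section{Principal minors, PT-moments and genuine entanglement}\label{Sec:PM}

The tests used in Ref.~\cite{Ali} ask whether the smallest eigenvalue of $\rho^{T_S}$ is negative. We look
at the \emph{largest} eigenvalue and compare it with the purity. The proof lets the state act as its own
witness, an idea that appears in other forms in Refs.~\cite{Mintert,Badziag}.

{\bf Result 1:} Suppose that the spectrum of $\rho^{T_S}$ lies in $[\lambda_-,\lambda_+]$ for every cut. Then
\begin{equation}
p_2\leq\lambda_++(\lambda_+-\lambda_-)\,\mathcal N_g(\rho).
\label{Eq:main}
\end{equation}
In particular, $\rho$ is genuinely entangled if $p_2I-\rho^{T_S}$ is positive definite for every cut.
Moreover, every PPT mixture satisfies
\begin{equation}
\sum_Sp_4^S\geq p_2^3 .
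\label{Eq:quartic}
\end{equation}

{\it Proof.} Take an optimal decomposition in Eq.~(\ref{Eq:gmn}). The positive and negative parts of
$\sigma_S^{T_S}$ have traces $1+\mathcal N_S$ and $\mathcal N_S$. Partial transposition preserves the
Hilbert--Schmidt inner product, so
\[
p_2=\sum_Sq_S\Tr\big[\rho^{T_S}\sigma_S^{T_S}\big]
\leq\sum_Sq_S\big[\lambda_+(1+\mathcal N_S)-\lambda_-\mathcal N_S\big].
\]
This is Eq.~(\ref{Eq:main}). If $\lambda_+<p_2$, it forces $\mathcal N_g>0$.

Now assume Eq.~(\ref{Eq:mix}). Put $Y_S=\rho_S^{T_S}$, $q_S=\Tr\rho_S$ and $a_S=\Tr[\rho\rho_S]$. Then
$\|Y_S\|_1=q_S$, and $\|Y_S\|_2^2=\Tr\rho_S^2\leq a_S$ because $0\leq\rho_S\leq\rho$. Two applications of
H\"older's inequality give
\[
a_S\leq\|\rho^{T_S}\|_4\|Y_S\|_{4/3}\leq\|\rho^{T_S}\|_4\|Y_S\|_1^{1/2}\|Y_S\|_2^{1/2}
\leq\big(p_4^S\,q_S^2\,a_S\big)^{1/4}.
\]
Hence $p_2=\sum_Sa_S\leq\sum_S(p_4^S)^{1/3}q_S^{2/3}\leq(\sum_Sp_4^S)^{1/3}$. \eop

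Equation (\ref{Eq:quartic}) extends the bipartite condition $p_4\geq p_2^3$ \cite{Tarabunga,Miller} to PPT
mixtures. The three-qubit $GHZ$ and $W$ states violate it, with left-hand sides $3/4$ and $25/27$.

Result 1 is also a criterion in terms of principal minors. A Hermitian matrix is positive definite exactly when
the sum of its $j\times j$ principal minors is positive for each $j$. Expanding these sums for
$p_2I-\rho^{T_S}$, we find that $\rho$ is genuinely entangled if
\begin{equation}
\sum_{i=0}^j(-1)^i\binom{D-i}{j-i}\,p_2^{\,j-i}E_i^S>0\qquad\text{for all }S\text{ and }j=1,\dots,D .
\label{Eq:minors}
\end{equation}
Since $p_2=1-2E_2^S$, these are polynomials in the principal minors of $\rho^{T_S}$. By
Eq.~(\ref{Eq:newton}) they are also polynomials in the PT-moments.

For $\rho_v(\psi)$ we can take $\lambda_+=\mu+vs_*$, where $s_*$ is the maximum of $s_1$ over all cuts. Then
\begin{equation}
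p_2-\lambda_+=v\,(F-s_*).
\label{Eq:fid}
\end{equation}
Thus Eq.~(\ref{Eq:minors}) detects every genuinely entangled pure state. It has the same white-noise tolerance
as the fidelity witness of that state \cite{Bourennane}, although $\psi$ need not be known.

Fewer moments often suffice. For a real polynomial $q$, each eigenvalue $\lambda$ of $\rho^{T_S}$ obeys
\begin{equation}
q(\lambda)^2\leq\Tr\big[q(\rho^{T_S})^2\big].
\label{Eq:poly}
\end{equation}
The next test first bounds the spectrum from below in this way, and then uses the fifth moment to bound it
from above.

{\bf Result 2:} Choose real numbers $a\leq b$ and let $q(x)=(x-a)(x-b)$. For each cut define
\begin{equation}
Q_S=\Tr\big[q(\rho^{T_S})^2\big],\qquad
\ell_S=\frac{a+b}2-\sqrt{\frac{(b-a)^2}4+\sqrt{Q_S}},
\end{equation}
and $f_S(x)=(x-\ell_S)q(x)^2$. Let $h_S$ be the unique solution $x\geq b$ of $f_S(x)=\Tr f_S(\rho^{T_S})$.
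These numbers depend on $\rho$ only through $p_1^S,\dots,p_5^S$. Put $h=\max_Sh_S$ and $\ell=\min_S\ell_S$.
If $p_2>h$, then $\rho$ is genuinely entangled and
\begin{equation}
\mathcal N_g(\rho)\geq\frac{p_2-h}{h-\ell}.
\label{Eq:five}
\end{equation}

{\it Proof.} The number $\ell_S\leq a$ is the smaller solution of $q(x)=\sqrt{Q_S}$. By Eq.~(\ref{Eq:poly}),
no eigenvalue lies below it. Hence $f_S$ is nonnegative on the spectrum, and each eigenvalue satisfies
$0\leq f_S(\lambda)\leq\Tr f_S(\rho^{T_S})$. On $[b,\infty)$ the function $f_S$ increases strictly from $0$ to
$\infty$. So $h_S$ is well defined and $\lambda\leq h_S$. Now apply Result 1 with $[\ell,h]$. \eop

\section{PT-moments for $GHZ$ and $W$ states mixed with white noise}\label{Sec:GW}

Let us first consider $\ket{GHZ}=(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$ on $N$ qubits. The state
$\rho_v(GHZ)$ is genuinely entangled if and only if $F>1/2$ \cite{Seevinck}, that is,
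\begin{equation}
v>v_N=\frac{2^{N-1}-1}{2^N-1}.
\end{equation}
In this range $\mathcal N_g=F-1/2$ \cite{Hofmann}.

We also need the following theorem \cite{Rafsanjani}. An $N$-qubit X-state is a direct sum of $2\times2$
blocks, one for each pair of complementary bit strings. Let block $j$ have diagonal entries $\alpha_j,\beta_j$
and off-diagonal entry $\zeta_j$. The state is biseparable if and only if
\begin{equation}
|\zeta_j|\leq\sum_{i\neq j}\sqrt{\alpha_i\beta_i}\qquad\text{for all }j .
\label{Eq:X}
\end{equation}

{\bf Result 3:} Let $N\geq3$. The PT-moments of order five detect $\rho_v(GHZ)$ for every $v>v_N$, and
Eq.~(\ref{Eq:five}) gives the exact value of $\mathcal N_g$. The PT-moments of order four fail on an interval
$(v_N,v_N+\eta)$ with $\eta>0$.

{\it Proof.} For every cut, $\rho^{T_S}$ has the eigenvalue $\mu+v/2$ three times and $\mu-v/2$ once. All
other eigenvalues equal $\mu$. Take $a=\mu$ and $b=\mu+v/2$ in Result 2. Then $\sqrt{Q_S}=v^2/2$ and
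$\ell_S=\mu-v/2$. Thus $f_S$ vanishes on the spectrum and $h_S=b$. We get $p_2-h=v(F-1/2)$ and $h-\ell=v$,
which proves the first statement.

For the second statement, let $n=2^{N-1}\geq4$. Consider the real matrix $X$ of X-form with blocks
\[
\begin{pmatrix}A+\delta_0&Z\\Z&A-\delta_0\end{pmatrix}\ \text{on }\{0\cdots0,1\cdots1\},\qquad
\begin{pmatrix}c+\delta&z\\z&c-\delta\end{pmatrix}\ \text{on the other }n-1\text{ pairs}.
\]
Partial transposition across any cut exchanges $Z$ with one of the entries $z$. Put $u=\delta_0^2+z^2$,
$w=\delta^2+z^2$ and $B=\sqrt{\delta^2+Z^2}$. For any polynomial $P$,
\begin{eqnarray}
\Tr P(X^{T_S})&=&P(A+\sqrt u)+P(A-\sqrt u)+P(c+B)+P(c-B)\nonumber\\
&&+\,(n-2)\big[P(c+\sqrt w)+P(c-\sqrt w)\big].
\end{eqnarray}
This is a polynomial in $(A,c,B,u,w)$. The $GHZ$ projector corresponds to $(\frac12,0,\frac12,0,0)$, where the
differential is
\begin{eqnarray}
&&(2\,dA+dc+dB)P'(\tfrac12)+(dc-dB)P'(-\tfrac12)+2(n-2)P'(0)\,dc\nonumber\\
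&&\qquad+\,P''(\tfrac12)\,du+(n-2)P''(0)\,dw .
\label{Eq:diff}
\end{eqnarray}
For $\deg P\leq4$, the values $P'(\pm\frac12)$, $P'(0)$ and $P''(\frac12)$ can be prescribed freely by Hermite
interpolation. Hence the Jacobian of the first four moments with respect to $(A,c,B,u)$ is invertible. The
implicit function theorem gives smooth functions $A,c,B,u$ of $w$ along which these four moments stay constant.

Inserting $P'(x)=x(x^2-\frac14)$ in Eq.~(\ref{Eq:diff}) shows that $u=\frac{n-2}2w+O(w^2)$. For small $w>0$ we
may therefore set
\[
z^2=\min(u,w),\qquad\delta_0^2=u-z^2,\qquad\delta^2=w-z^2=O(w^2),\qquad Z=\sqrt{B^2-\delta^2}.
\]
This defines a real matrix $X$. For every $v$, the matrix $\sigma_v=vX+\mu I$ has the same PT-moments as
$\rho_v(GHZ)$ up to order four.

It remains to check that $\sigma_v$ is a biseparable state. Since $\Tr X^2=1$,
\[
2-2(A+Z)=\big\|X-\proj{GHZ}\big\|_2^2\geq2(n-1)w,
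\]
where the inequality keeps only the last $n-1$ blocks. Take $v=v_N$, so that $v+\mu=\frac12$. The trace
condition reads $(n-1)(\mu+vc)=\frac12-\mu-vA$. For the first block, the right side of Eq.~(\ref{Eq:X}) minus
the left side is therefore
\begin{eqnarray*}
(n-1)\sqrt{(\mu+vc)^2-v^2\delta^2}-vZ&=&v(1-A-Z)-O(w^2)\\
&\geq&v(n-1)w-O(w^2).
\end{eqnarray*}
This is positive for small $w>0$. As $w\to0$, we have $z\to0$ and $\sigma_v\to\rho_v(GHZ)>0$. So for small $w$
the other inequalities (\ref{Eq:X}) are also strict, and $\sigma_v>0$. Fix such a $w$. All these strict
inequalities persist for $v$ slightly above $v_N$. \eop

For $N=3$, the five moments listed in Ref.~\cite{Ali}, taken for each of the three cuts, thus prove genuine
entanglement for every noise weight $1-v<4/7$.

As a second example, we take $\ket{W_N}=N^{-1/2}\sum_i\ket{1_i}$, where $\ket{1_i}$ has a single excitation at
qubit $i$. We use a theorem of Landsberg and Manivel \cite{Landsberg}: a vector with Schmidt rank at most two
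across every cut lies on the secant variety of the product vectors. It is then a sum of two product vectors, or
it has the tangent form $\sum_ia_1\otimes\dots\otimes b_i\otimes\dots\otimes a_N$.

{\bf Result 4:} Let $N\geq4$. Any state with the same extended PT-moments as $\rho_v(W_N)$ up to order four
equals $\rho_v(W_N)$ up to local unitaries. These moments therefore detect the whole genuinely entangled range.

{\it Proof.} Let $\sigma$ be such a state and put $X=(\sigma-\mu I)/v$. Then $\Tr X^2=\Tr X^3=1$. The
eigenvalues of $X$ satisfy $x\leq1$ and $\sum x^2(1-x)=0$, so $X=\proj\phi$ for a unit vector $\phi$.

By Eq.~(\ref{Eq:pure}), $\phi$ and $W_N$ have the same $\sum s_i^2$ and $\sum s_i^3$ across each cut. By
Newton's identities they have the same $\sum_{i<j}s_is_j$ and $\sum_{i<j<k}s_is_js_k$. The latter sum vanishes
for $W_N$. Hence $\phi$ has Schmidt rank two across every cut, with
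\begin{equation}
e(S)\equiv s_1s_2=\frac{|S|(N-|S|)}{N^2}.
\label{Eq:eS}
\end{equation}
We set $e(S)=0$ for the empty and the full set, in agreement with this formula.

Suppose that $\phi=a+b$ with product vectors $a,b$. Let $t_i$ be the squared modulus of the overlap of their
normalized factors at qubit $i$, and let $t_S=\prod_{i\in S}t_i$. Taking Gram determinants on both sides of the
cut gives
\[
e(S)=K(1-t_S)(1-t_{\bar S}),\qquad K=\|a\|^2\|b\|^2 .
\]
Here $K>0$ and $t_i<1$, because $e(\{i\})>0$. It follows that
\[
\sum_{S\subseteq\{1,2,3,4\}}(-1)^{|S|}e(S)=-K\Big(1+\prod_{i>4}t_i\Big)\prod_{i\leq4}(1-t_i)<0 .
\]
But this fourth difference vanishes for the quadratic function (\ref{Eq:eS}), a contradiction.

So $\phi$ has the tangent form. Local unitaries bring it to $\sqrt{x_0}\ket{0\cdots0}+\sum_i\sqrt{x_i}\ket{1_i}$
with $x_i\geq0$. Then $e(S)=(\sum_{i\in S}x_i)(\sum_{j\in\bar S}x_j)$, and for $i\neq j$
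\[
2x_ix_j=e(\{i\})+e(\{j\})-e(\{i,j\})=2/N^2 .
\]
Hence $x_1=\dots=x_N=1/N$ and $x_0=0$. \eop

The last step is the known uniqueness within the $W$ class \cite{NYu,Sawicki}. The fourth difference needs four
qubits, and for three qubits the conclusion fails. The state $\rho_v(W_3)$ is genuinely entangled exactly for
$v>v_W\approx0.479$ \cite{Jungnitsch}. Writing
\[
\kappa=\frac{8v}{1-v},\qquad r=\sqrt{1+\kappa},
\]
the threshold is the solution of $r^2-r-2=2\sqrt3$, as the proof below confirms.

{\bf Result 5:} The PT-moments of order eight detect $\rho_v(W_3)$ for $v>13/21$. On an interval
$(v_W,v_W+\eta)$ with $\eta>0$, this state is genuinely entangled but shares its extended PT-moments of
\emph{all} orders with a biseparable state.

{\it Proof.} The eigenvalues of $(\rho^{T_S}-\mu I)/v$ are $0$, $\frac13$, $\pm\frac{\sqrt2}3$ and the simple
eigenvalue $\frac23$. Apply Eq.~(\ref{Eq:poly}) to this shifted matrix with $q(x)=x(x-\frac13)(x^2-\frac29)$,
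which is positive and increasing for $x\geq\frac23$. It shows that $\lambda_+=\mu+2v/3$ is admissible for every
state with the same eight moments. By Eq.~(\ref{Eq:fid}), Result 1 applies when $F>2/3$, that is, $v>13/21$.

The second statement takes three steps. Let $\ket{a,j}$ denote qubit 1 in state $a$ and qubits 2, 3 in the
symmetric state with $j$ excitations. This $2\otimes3$ space has the orthonormal basis
\begin{eqnarray*}
&\ket{\mathsf D_0}=\ket{0,0},\qquad\ket{\mathsf D_3}=\ket{1,2},&\\
&\ket{\mathsf D_1}=\dfrac{\ket{1,0}+\sqrt2\ket{0,1}}{\sqrt3},\qquad
\ket{m_1}=\dfrac{\ket{0,1}-\sqrt2\ket{1,0}}{\sqrt3},&\\
&\ket{\mathsf D_2}=\dfrac{\ket{0,2}+\sqrt2\ket{1,1}}{\sqrt3},\qquad
\ket{m_2}=\dfrac{\ket{1,1}-\sqrt2\ket{0,2}}{\sqrt3}.&
\end{eqnarray*}
The $\mathsf D_k$ are the symmetric Dicke states, and $\mathsf D_1=W_3$. Their orthogonal complement in the
three-qubit space splits into two planes, with one and two excitations. Each plane is irreducible under
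permutations of the qubits, and they contain $m_1$ and $m_2$, respectively.

{\it Step 1: genuine entanglement.} Suppose that $I+\kappa\proj{W_3}$ is biseparable. Permuting the terms of a
decomposition, we obtain $\tau\geq0$ with $\tau^{T_1}\geq0$ whose average over all permutations is
$I+\kappa\proj{W_3}$. The expectation values of $\tau$ in $\mathsf D_0,\mathsf D_1,\mathsf D_2$ are $1,r^2,1$,
and those in $m_1,m_2$ are at most $2$. The Cauchy--Schwarz inequality gives
$\bra{1,1}\tau\ket{1,1}\leq8/3$ and
\[
3\,\mathrm{Re}\bra{1,0}\tau\ket{0,1}
=\sqrt2\,r^2-\mathrm{Re}\bra{\mathsf D_1}\tau\ket{m_1}-\sqrt2\bra{m_1}\tau\ket{m_1}
\geq\sqrt2\,(r^2-r-2).
\]
The principal minor of $\tau^{T_1}$ on $\ket{0,0},\ket{1,1}$ is nonnegative, so
$|\bra{1,0}\tau\ket{0,1}|^2\leq8/3$. Hence $r^2-r-2\leq2\sqrt3$. The state is therefore genuinely entangled for
\[
r>r_W=\tfrac12\Big(1+\sqrt{9+8\sqrt3}\Big)=2.8904\ldots
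\]

{\it Step 2: states with the same moments.} Let
\begin{equation}
\ket{\phi_\gamma}=\gamma\ket{000}+\sqrt{1-3\gamma^2}\,\ket{W_3}+\sqrt2\,\gamma\ket{111}.
\end{equation}
Each one-qubit marginal has determinant $\frac29(1-3\gamma^2)^2+2\gamma^2(\frac23-\gamma^2)=\frac29$. So
$\phi_\gamma$ has the Schmidt coefficients of $W_3$ across every cut. All extended PT-moments of
$\rho_v(\phi_\gamma)$ and $\rho_v(W_3)$ therefore agree.

{\it Step 3: a biseparable decomposition.} Let $e_0,\dots,e_3$ be an orthonormal basis of $\mathbb R^4$.
Choose vectors $g_0,\dots,g_3$ whose Gram matrix is $I+\kappa\proj{\phi_\gamma}$ in the basis $\mathsf D_k$.
Cholesky factorization in the order $1,2,0,3$ gives a choice that is smooth in $r$ and $\gamma$, with
\begin{eqnarray*}
&g_1=s\,e_1,\qquad s=\sqrt{r^2-3\kappa\gamma^2},\qquad g_2=e_2,&\\
&g_0=e_0+\dfrac{\kappa\gamma}{r}e_1+O(\gamma^2),\qquad g_3=e_3+\dfrac{\sqrt2\kappa\gamma}{r}e_1+O(\gamma^2).&
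\end{eqnarray*}
Take also the orthonormal pair
\[
f_1=\cos\gamma\,e_1-\sin\gamma\,e_2,\qquad
f_2=\cos6\gamma\,(\sin\gamma\,e_1+\cos\gamma\,e_2)-\sin6\gamma\,e_0 .
\]
Define $G\ket{\mathsf D_k}=g_k$, $G\ket{m_k}=\sqrt2f_k$ and $\tau=G^\dagger G\geq0$ on the $2\otimes3$ space.
By Schur's lemma, the average of $\tau$ over permutations is $I+\kappa\proj{\phi_\gamma}$. If
$\tau^{T_1}\geq0$, then $\tau$ is separable \cite{Horodecki96} and $\rho_v(\phi_\gamma)$ is biseparable.

Multiply $G\ket{a,j}$ by $\sqrt3,\sqrt{3/2},\sqrt3$ for $j=0,1,2$. This local filter does not affect the PPT
property. It yields the vectors
\begin{eqnarray*}
&y_{00}=\sqrt3g_0,\qquad y_{01}=g_1+f_1,\qquad y_{02}=g_2-2f_2,&\\
&y_{10}=g_1-2f_1,\qquad y_{11}=g_2+f_2,\qquad y_{12}=\sqrt3g_3 .&
\end{eqnarray*}
We need positivity of the matrix $M_{aj,bk}=y_{bj}\cdot y_{ak}$. Set $r=r_W$, so $\kappa=7.3545\ldots$ At
$\gamma=0$, in the order $00,11,10,01,12,02$,
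\begin{equation}
M=\begin{pmatrix}3&2\sqrt3\\2\sqrt3&4\end{pmatrix}\oplus(r-2)^2\oplus
\begin{pmatrix}(r+1)^2&-2\\-2&3\end{pmatrix}\oplus1 .
\label{Eq:M0}
\end{equation}
This matrix is positive semidefinite, which confirms that $r_W$ is the exact threshold. Its kernel is spanned
by $z=(2,-\sqrt3,0,0,0,0)^T$.

For general $\gamma$, the first block has entries $M_{00,00}=3(1+\kappa\gamma^2)$,
$M_{11,11}=2+2\cos\gamma\cos6\gamma$ and $M_{00,11}=s^2-s\cos\gamma-2$. Hence $z^TMz=C\gamma^2+O(\gamma^4)$,
with
\[
C=12\kappa-111+2\sqrt3\,(6\kappa-3\kappa/r-r)>93.6 .
\]
Furthermore, $(Mz)_{aj}=u_{aj}\gamma+O(\gamma^2)$, where $u_{11}=0$ and
\begin{eqnarray*}
u_{10}&=&\sqrt3\,[2(r-2)\kappa/r-r-2]\approx-0.622,\\
u_{01}&=&\sqrt3\,[2(r+1)\kappa/r-r+1]\approx31.017,\\
u_{12}&=&-4(r-1)\approx-7.562,\\
u_{02}&=&24\sqrt3-3\sqrt2\,(r+1)\kappa/r\approx-0.429 .
\end{eqnarray*}
Use the basis formed by $z$ and the last five coordinate vectors. On those five vectors, $M$ is positive
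definite for small $\gamma$ by Eq.~(\ref{Eq:M0}). The Schur complement is
\[
\gamma^2\Big[C-\frac{u_{10}^2}{(r-2)^2}
-\frac{3u_{01}^2+4u_{01}u_{12}+(r+1)^2u_{12}^2}{3(r+1)^2-4}-u_{02}^2\Big]+O(\gamma^3).
\]
The three subtracted terms are smaller than $0.5$, $68$ and $0.2$, so the bracket exceeds $24$. Thus $M$ is
positive definite for some small $\gamma\neq0$. For this $\gamma$, it stays positive definite when $r$ is
slightly larger than $r_W$. Together with Steps 1 and 2, this proves the claim. \eop

\section{Principal minors and PT-moments for graph states}\label{Sec:graph}

For qubits $s_*\geq1/2$, so Eq.~(\ref{Eq:fid}) cannot go below fidelity $1/2$. Witnesses adapted to the local
bases do much better for graph states \cite{Jungnitsch,JungnitschGraph}. We now show that extended PT-moments
do so as well. The tool is a $2\times2$ principal minor of each $\rho_S^{T_S}$.

Let $\rho$ be any state and let $\mu$ be any real number. The shifted moments
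$\tilde p_k^S=\Tr[(\rho^{T_S}-\mu I)^k]$ are determined by the extended PT-moments up to order $k$. Assume
$\tilde p_3^\emptyset>0$ and define
\begin{equation}
\xi=\frac{\tilde p_3^\emptyset}{\tilde p_2},\qquad\epsilon=\sqrt{\tilde p_2-\xi^2},\qquad
t_S=\frac{(\tilde p_4^S)^{1/4}+\epsilon}{\xi}.
\end{equation}
Let $D_S$ be the smaller of the dimensions of $S$ and $\bar S$.

{\bf Result 6:} If $\rho$ is a PPT mixture and $t_S<1$ for all cuts, then for every $\theta>0$
\begin{equation}
\mu+\xi\leq\theta+4(\mu+\epsilon)\sum_{S:\,t_S>\theta}\frac{D_S}{1-t_S}.
\label{Eq:four}
\end{equation}
For every $\Delta$ there is $c>0$ with the following property. If $\psi$ is the graph state of a connected
graph with $N$ vertices and degrees at most $\Delta$, then $\rho_v(\psi)$ violates Eq.~(\ref{Eq:four}), for
suitable $\mu$ and $\theta$, whenever
\begin{equation}
v>2^{-cN/2}+14\cdot2^{-N/4}.
\label{Eq:exp}
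\end{equation}

{\it Proof.} Let $\lambda_1\geq\lambda_2$ be the two largest eigenvalues of $\rho$, and let $\chi$ be a unit
eigenvector for $\lambda_1$. Write $\rho-\mu I=\nu\proj\chi+R$ with $\nu=\lambda_1-\mu$. Since
$\tilde p_3^\emptyset\leq\nu\tilde p_2$, we have $\nu\geq\xi>0$ and
$\|R\|_2^2=\tilde p_2-\nu^2\leq\epsilon^2$. In particular $\epsilon$ is real, and
\[
\lambda_1\geq\mu+\xi,\qquad\lambda_2\leq\mu+\epsilon .
\]
Fix a cut and write $\ket\chi=\sum_i\sqrt{s_i}\ket{ii}$. We have
$\|R^{T_S}\|_4\leq\|R^{T_S}\|_2\leq\epsilon$, so the triangle inequality gives
$s_1\leq\|(\proj\chi)^{T_S}\|_4\leq t_S$. It follows that $s_2\geq(1-t_S)/D_S$.

We bound $F_S=\bra\chi\rho_S\ket\chi$ for the terms in Eq.~(\ref{Eq:mix}). If $t_S\leq\theta$, then
\[
F_S=\Tr\big[(\proj\chi)^{T_S}\rho_S^{T_S}\big]\leq\theta\,\Tr\rho_S .
\]
For the other cuts, note that $\rho_S\leq\rho$ implies $\bra w\rho_S\ket w\leq\lambda_2\|w\|^2$ for
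$w\perp\chi$. The vectors $\ket{12}$ and $\ket{21}$ are orthogonal to $\chi$. Transposing in the Schmidt basis,
the principal minor of $\rho_S^{T_S}$ on these two vectors gives $|\bra{11}\rho_S\ket{22}|\leq\lambda_2$. Put
\[
\ket{w_\pm}=\frac12\Big(\frac{\ket{11}}{\sqrt{s_1}}\pm\frac{\ket{22}}{\sqrt{s_2}}\Big).
\]
Both $w_-$ and $w_+-\chi$ are orthogonal to $\chi$ and have squared norm at most $1/(2s_2)$. Therefore
\[
\bra{w_+}\rho_S\ket{w_+}=\bra{w_-}\rho_S\ket{w_-}
+\frac{\mathrm{Re}\bra{11}\rho_S\ket{22}}{\sqrt{s_1s_2}}\leq\frac{3\lambda_2}{2s_2}.
\]
The triangle inequality for $\chi=w_+-(w_+-\chi)$, in the seminorm defined by $\rho_S$, gives
\[
F_S\leq\Big(\sqrt{\tfrac32}+\sqrt{\tfrac12}\Big)^2\frac{\lambda_2}{s_2}\leq\frac{4\lambda_2}{s_2}.
\]
Since $\sum_SF_S=\lambda_1$, Eq.~(\ref{Eq:four}) follows.

For $\rho_v(\psi)$, choose $\mu=(1-v)/2^N$. Then $\xi=v$ and $\epsilon=0$. Across $S$, a graph state has
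$2^{k_S}$ equal Schmidt coefficients, where $k_S$ is the binary rank of the adjacency matrix between $S$ and
$\bar S$ \cite{Hein}. By Eq.~(\ref{Eq:pure}), $t_S=2^{-k_S/2}$. Connectedness gives $k_S\geq1$. Take
$\theta=2^{-cN/2}$, so that only cuts with $k_S<cN$ enter the sum.

To count these cuts, pick $k_S$ rows that span the row space of this matrix. Their supports cover all nonzero
columns, so at most $k_S\Delta$ columns are nonzero and at most $k_S\Delta^2$ edges cross the cut. A cut of a
connected graph is determined by its crossing edges, and the graph has at most $N\Delta/2$ edges. For
$2c\Delta\leq1$, the number of cuts in the sum is thus at most
\[
\sum_{j\leq c\Delta^2N}\binom{\lfloor N\Delta/2\rfloor}{j}\leq\Big(\frac{e}{2c\Delta}\Big)^{c\Delta^2N}.
\]
This is at most $2^{N/4}$ if $c$ is small enough, depending only on $\Delta$. Using $D_S\leq2^{N/2}$,
$\mu\leq2^{-N}$ and $4/(1-2^{-1/2})<14$, the right side of Eq.~(\ref{Eq:four}) is at most the right side of
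Eq.~(\ref{Eq:exp}). \eop

\section{Discussion and Summary}\label{Sec:conc}

PT-moments and principal minors of partial transposes detect and quantify genuine multipartite entanglement.
The basic criterion compares the purity with the largest eigenvalues of the partial transposes. For every pure
state with white noise, it matches the fidelity witness without knowledge of the state or of the local bases.
For noisy $GHZ$ states, five PT-moments per cut are necessary and sufficient to cover the genuinely entangled
range. With the moments of $\rho$ included, order four covers that range for $W_N$ with $N\geq4$. It also
detects cluster states on lattices of any fixed dimension at exponentially small visibility. The three-qubit
$W$ state marks a limit of the approach, since the spectra of a state and of all its partial transposes do not
determine whether it is genuinely entangled.

Several points remain open. We have not studied the number of measurement runs, and the criteria involve all
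cuts. Results 1, 2 and 6 are explicit inequalities for arbitrary states, whereas Result 4 tolerates errors only
through compactness, with no explicit margin. For $W_3$ we have placed the best threshold obtainable from
moments in the interval $(v_W,13/21]$, but we have not determined its value.

\begin{thebibliography}{99}
\bibitem{HorodeckiRMP} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. {\bf 81}, 865 (2009).
\bibitem{GuehneToth} O. G\"uhne and G. T\'oth, Phys. Rep. {\bf 474}, 1 (2009).
\bibitem{Peres} A. Peres, Phys. Rev. Lett. {\bf 77}, 1413 (1996).
\bibitem{Horodecki96} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).
\bibitem{Jungnitsch} B. Jungnitsch, T. Moroder, and O. G\"uhne, Phys. Rev. Lett. {\bf 106}, 190502 (2011).
\bibitem{Gray} J. Gray, L. Banchi, A. Bayat, and S. Bose, Phys. Rev. Lett. {\bf 121}, 150503 (2018).
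\bibitem{Elben} A. Elben {\it et al.}, Phys. Rev. Lett. {\bf 125}, 200501 (2020).
\bibitem{Zhou} Y. Zhou, P. Zeng, and Z. Liu, Phys. Rev. Lett. {\bf 125}, 200502 (2020).
\bibitem{Yu} X.-D. Yu, S. Imai, and O. G\"uhne, Phys. Rev. Lett. {\bf 127}, 060504 (2021).
\bibitem{Neven} A. Neven {\it et al.}, npj Quantum Inf. {\bf 7}, 152 (2021).
\bibitem{Tarabunga} P. S. Tarabunga and T. Haug, Quantum {\bf 10}, 2194 (2026).
\bibitem{Miller} D. Miller and J. Eisert, arXiv:2604.12576.
\bibitem{Jiang} W.-J. Jiang, J.-T. Qiu, and X.-D. Yu, arXiv:2609.06617.
\bibitem{Chakrabarty} S. Chakrabarty and A. S. Majumdar, arXiv:2610.36156.
\bibitem{Ali} M. Ali, {\it Partial Transpose Moments, Principal Minors and Entanglement Detection}, arXiv:2305.08376.
\bibitem{Mukherjee} S. Mukherjee, B. Mallick, S. G. Naik, A. G. Maity, and A. S. Majumdar, arXiv:2506.00162.
\bibitem{Clivaz} F. Clivaz, M. Huber, L. Lami, and G. Murta, J. Math. Phys. {\bf 58}, 082201 (2017).
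\bibitem{Zhang} L. Zhang, M.-J. Zhao, L. Chen, H. Xiang, and Y. Shen, arXiv:2404.19308.
\bibitem{Ketterer} A. Ketterer, N. Wyderka, and O. G\"uhne, Phys. Rev. Lett. {\bf 122}, 120505 (2019).
\bibitem{Knips} L. Knips {\it et al.}, npj Quantum Inf. {\bf 6}, 51 (2020).
\bibitem{Imai} S. Imai, N. Wyderka, A. Ketterer, and O. G\"uhne, Phys. Rev. Lett. {\bf 126}, 150501 (2021).
\bibitem{Wojcik} J. Wojcik, P. Chrabkowski, and W. Laskowski, arXiv:2608.13725.
\bibitem{Seevinck} O. G\"uhne and M. Seevinck, New J. Phys. {\bf 12}, 053002 (2010).
\bibitem{Hofmann} M. Hofmann, T. Moroder, and O. G\"uhne, J. Phys. A {\bf 47}, 155301 (2014).
\bibitem{Mintert} F. Mintert and A. Buchleitner, Phys. Rev. Lett. {\bf 98}, 140505 (2007).
\bibitem{Badziag} P. Badziag, \v{C}. Brukner, W. Laskowski, T. Paterek, and M. \.Zukowski, Phys. Rev. Lett. {\bf 100}, 140403 (2008).
\bibitem{Bourennane} M. Bourennane {\it et al.}, Phys. Rev. Lett. {\bf 92}, 087902 (2004).
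\bibitem{Rafsanjani} S. M. Hashemi Rafsanjani, M. Huber, C. J. Broadbent, and J. H. Eberly, Phys. Rev. A {\bf 86}, 062303 (2012).
\bibitem{Landsberg} J. M. Landsberg and L. Manivel, Found. Comput. Math. {\bf 4}, 397 (2004); see also C. Raicu, Algebra Number Theory {\bf 6}, 1817 (2012).
\bibitem{NYu} N. Yu, arXiv:1208.1091.
\bibitem{Sawicki} A. Sawicki, M. Walter, and M. Ku\'s, arXiv:1207.3849.
\bibitem{JungnitschGraph} B. Jungnitsch, T. Moroder, and O. G\"uhne, Phys. Rev. A {\bf 84}, 032310 (2011).
\bibitem{Hein} M. Hein, J. Eisert, and H. J. Briegel, Phys. Rev. A {\bf 69}, 062311 (2004).
\end{thebibliography}

\end{document}
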